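\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Brownian motion repelled by its local time:\\ the Durrett--Rogers polymer at the critical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} 60K35 (Primary); 60F15, 60H10, 60J55 (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Brownian polymer, local time drift, strong law, regular variation, Girsanov transform.}}

\begin{abstract}
Mountford and Tarr\`es proved a strong law, conjectured by Durrett and Rogers, for the one-dimensional Brownian polymer with repulsion $f(x)=x/(1+|x|^{1+\beta})$, $0<\beta<1$. We settle the critical case $\beta=1$: almost surely $|X_t|\sim t\sqrt{\log t}$. More generally, let the repulsion be regularly varying with index $-1$ and have primitive $\Phi$. Under a mild condition at the origin we prove that $|X_t|\sim t\sqrt{\Phi(|X_t|)}$ whenever $\Phi(x)/(\log x)^{2/3}\to\infty$. The exponent $2/3$ is sharp. In particular, a non-integrable repulsion need not make the polymer superballistic, and its speed can even be zero.
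\end{abstract}

\section{Introduction}

The Brownian polymer of Durrett and Rogers \cite{DR} is the solution of
\begin{equation}\label{DR}
X_t=B_t+\int_0^t b_s\,ds,\qquad b_s=\int_0^s f(X_s-X_u)\,du,
\end{equation}
where $B$ is a standard Brownian motion on $\R$. If $L$ denotes the local time of $X$, then $b_s=\int f(X_s-y)L_s(y)\,dy$. Thus $X$ is a non-local relative of the Brownian motion with local time drift of \cite{NRW}. When $f$ is odd and nonnegative on $\R_+$, the path is repelled by its past and has no preferred direction. Whether it chooses one depends on the range of $f$. For $f(x)=x/(1+|x|^{1+\beta})$ with $0<\beta<1$, Durrett and Rogers conjectured, and Mountford and Tarr\`es \cite{MT} proved, that $X_t/t^{\alpha}$ converges to $c_0$ or to $-c_0$, with probability $1/2$ each. Here
\[
\alpha=\frac2{1+\beta},\qquad \alpha c_0^{1+\beta}=\int_0^1\frac{du}{(1-u^\alpha)^\beta}.
\]
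For $f$ of compact support it is conjectured in \cite{DR} that $X_t/t\to0$. In \cite{TTV} this conjecture is stated for repulsive $f$ with sufficiently fast decay, and it is proved for a positive definite potential and almost every initial profile drawn from a stationary law. Nonnegative $f$ of compact support, which do single out a direction, are treated in \cite{CM}.

Consider now the value $\beta=1$, which separates non-integrable from integrable repulsion. The theorem of \cite{MT} has no direct analogue there. The integral that defines $c_0$ diverges, and the lower bound of order $t^{\alpha-1}$ on the drift, on which the proof rests, no longer tends to infinity. To our knowledge the behaviour of the polymer at this value has remained open.

In this paper we determine it, for a whole class of $f$ that are regularly varying with index $-1$. The answer is easy to guess. Put $\Phi(x)=\int_0^xf$. A path that has reached $x$ at speed $v$ has left a local time $1/v$ behind it, so its drift is $\Phi(x)/v$, and $v$ should be $\sqrt{\Phi(x)}$. This guess requires only $\Phi(\infty)=\infty$, but in that generality it is wrong. To cancel a drift $v$, the noise has to hold the path back for a time of order $v$, which has probability about $\exp(-cv^3)$. There are about $x$ occasions for this on the way to $x$. Such accidents therefore cease when $\Phi(x)^{3/2}\gg\log x$, and they recur when $\Phi(x)^{3/2}\ll\log x$. We prove the strong law in the first regime. In the second we exhibit repulsions, with any prescribed tail, for which it fails. We do not settle the conjecture on compactly supported $f$.

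From \cite{MT} we take the plan of showing first that $X$ is unbounded, and then that it has a uniform chance of a quick advance from each new record. Our Propositions \ref{unb} and \ref{rec} are versions of their Proposition~1 and Lemma~3. The remaining step is different. At the critical decay all length scales contribute to the drift, and we control them by a deterministic inequality (Proposition \ref{key}) that is uniform in the earlier history of the path. For the negative result we build a trap in two stages. The idea that a cheap trap can hold a self-repelling walk for an exponentially long time is described heuristically in \cite[Section 2.3]{ETW}.

Section \ref{setup} contains the assumptions and two estimates for Brownian motion. The results are stated in Section \ref{main} and proved in Sections \ref{proof1} and \ref{proof2}. Section \ref{remarks} lists what remains open.

\section{The repulsion and the noise}\label{setup}

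We always assume
\begin{itemize}
\item[(A1)] $f$ is odd, bounded and Lipschitz, and $f\ge0$ on $\R_+$.
\end{itemize}
Then \eqref{DR} has a unique strong solution \cite{DR}. We write $(\F_t)$ for the filtration of $B$, $\kappa=\sup|f|$, and $T_x=\inf\{t:X_t=x\}$. For $x\ge0$ we put
\[
\Phi(x)=\int_0^xf(y)\,dy,\qquad \varphi(x)=\sqrt{\Phi(x)}.
\]
The strong law needs some regularity at the origin:
\begin{itemize}
\item[(A2)] For some $\delta\in(0,1]$, either $f=0$ on $[0,\delta]$, or $f>0$ on $(0,\infty)$ and $f'\ge\delta$ a.e.\ on $(0,\delta)$.
\end{itemize}
If $f$ is regularly varying at $+\infty$ with index $-1$, then $\Phi$ is slowly varying, and as $u\to\infty$
\begin{equation}\label{RV}
\frac{uf(u)}{\Phi(u)}\to0,\qquad \sup_{v\ge qu}\frac{f(v)}{f(u)}\to\frac1q\quad\text{for each }q>0;
\end{equation}
see \cite[Proposition 1.5.9a and Theorem 1.5.2]{BGT}.

\begin{lemma}\label{mod}
For $\theta,D,T>0$, the probability that $|B_t-B_s|\ge D+\theta(t-s)$ for some $0\le s\le t\le T$ is at most $2(1+8T\theta/D)e^{-\theta D/2}$.
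\end{lemma}
\begin{proof}
Let $h=D/(8\theta)$. For each $j$, the event $\sup_{v\ge0}(|B_{jh+v}-B_{jh}|-\theta v)\ge D/4$ has probability at most $2e^{-\theta D/2}$. Suppose that none of these events with $jh\le T$ occurs. If $jh\le s\le(j+1)h$, then $|B_t-B_s|<D/2+\theta(t-s)+2\theta h<D+\theta(t-s)$.
\end{proof}

\begin{lemma}\label{gir}
Let $(u_t)$ be an adapted process that vanishes before a stopping time $\sigma$ and satisfies $\int u_t^2\,dt\le H$ for a constant $H$. Let $\Q$ be the Girsanov transform of $\P$ under which $B_t-\int_0^tu_s\,ds$ is a Brownian motion. Then $\P(A\mid\F_\sigma)\ge e^{-H}\Q(A\mid\F_\sigma)^2$ for every event $A$.
\end{lemma}
\begin{proof}
The square of $d\Q/d\P$ is at most $e^H$ times the terminal value of an exponential martingale that equals $1$ up to time $\sigma$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{A strong law and its threshold}\label{main}

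\begin{theorem}\label{thm1}
Assume (A1) and (A2). Let $f$ be regularly varying at $+\infty$ with index $-1$, and suppose that
\begin{equation}\label{super}
\frac{\Phi(x)}{(\log x)^{2/3}}\longrightarrow\infty\qquad(x\to\infty).
\end{equation}
Then $X_t$ tends to $+\infty$ or to $-\infty$, with probability $1/2$ each, and
\begin{equation}\label{law}
\lim_{t\to\infty}\frac{|X_t|}{t\sqrt{\Phi(|X_t|)}}=1\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{corollary}
If $f(x)=ax/(1+x^2)$ with $a>0$, then $X_t/(t\sqrt{\log t})$ converges a.s.\ to $\sqrt a$ or to $-\sqrt a$, with probability $1/2$ each.
\end{corollary}

To show that \eqref{super} is sharp we use repulsions with two gaps:
\begin{itemize}
\item[(A3)] For some $\delta\in(0,1/2]$, $f=0$ on $[0,\delta]\cup[1,4]$ and $f>0$ on $(1-\delta,1)$.
\end{itemize}
This implies (A2) and puts no restriction on the tail of $f$. Let
\[
g(x)=\sup_{y\ge x}f(y),\qquad \Gamma(x)=\int_0^xg(y)\,dy.
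\]

\begin{theorem}\label{thm2}
Assume (A1) and (A3). There is $c>0$ such that a.s., for all large $x$,
\[
\min(T_x,T_{-x})\ \ge\ c\,\frac{x(\log x)^{1/3}}{\Gamma(x)}.
\]
\end{theorem}

If $f$ is regularly varying with index $-1$ and not integrable, then $\Gamma\sim\Phi$ by \eqref{RV}. Hence, under (A3), the ratio in \eqref{law} tends to $0$ as soon as $\Phi(x)=o((\log x)^{2/3})$. For logarithmic corrections the two theorems give the following picture.

\begin{corollary}\label{cor2}
Assume (A1), and let $f(x)\sim ax^{-1}(\log x)^{\gamma-1}$ with $a,\gamma>0$.
\begin{enumerate}
\item If $\gamma>2/3$ and (A2) holds, then $|X_t|\sim\sqrt{a/\gamma}\;t(\log t)^{\gamma/2}$ a.s.
\item If $\gamma<2/3$ and (A3) holds, then $|X_t|=O(t(\log t)^{\gamma-1/3})=o(t(\log t)^{\gamma/2})$ a.s. In particular $X_t/t\to0$ when $\gamma<1/3$, although $f$ is not integrable.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

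The assumptions of Theorem \ref{thm1} are in force throughout this section, and $r=\delta/2$. The first two ingredients are probabilistic.

\begin{proposition}\label{unb}
Almost surely $\sup_t|X_t|=\infty$.
\end{proposition}

\begin{proposition}\label{rec}
There is $p_1>0$ such that $\P(T_{n+r}\le T_n+1\mid\F_{T_n})\ge p_1$ on $\{T_n<\infty\}$, for all $n\ge1$.
\end{proposition}

The third is deterministic. A \emph{system} consists of a number $w\ge0$, a finite measure $\mu$ on $(-\infty,0]$, a time $t$, and continuous functions $Y,Z$ on $[0,t]$ with $Y_0=Z_0=0$ and
\begin{equation}\label{sys}
Y_s=Z_s+\int_0^sc_u\,du,\qquad c_s=w+\int f(Y_s-z)\,\mu(dz)+\int_0^sf(Y_s-Y_u)\,du.
\end{equation}
Let $x=\max_{[0,t]}Y$, and let $t_1$ be the first time at which $Y=x/2$. For $0<\lambda<\infty$, $\lambda\le M\le\infty$ and $\eps>0$, we call the system \emph{$(\lambda,M,\eps)$-regular} if
\begin{align}
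|Z_{s'}-Z_s|&\le\eps\big(\varphi(x)(s'-s)+\varphi(x)^2\big)&&\text{for }0\le s\le s'\le t,\label{a}\\
\lambda\varphi(x)&\le c_s\le M\varphi(x)&&\text{for }t_1\le s\le t.\label{b}
\end{align}

\begin{proposition}\label{key}
Fix $\lambda$ and $M$. Consider a sequence of $(\lambda,M,\eps)$-regular systems along which $x\to\infty$, $\eps\to0$ and $c_t/\varphi(x)\to\psi<\infty$. Then
\begin{equation}\label{ineq}
\psi\ \ge\ \int_0^1\frac{d\sigma}{\min\{M,\ \psi+\sigma/\lambda\}}.
\end{equation}
\end{proposition}

No assumption is made on $w$ and $\mu$, which may vary along the sequence.

\subsection{Proof of Proposition \ref{unb}}

We first show that for each integer $D\ge1$ there is $\eta=\eta(D)\in(0,1]$ with the following property. If $\nu$ is a finite measure on an interval $[q-D,q]$ and $G(y)=\int f(y-z)\,\nu(dz)$, then at least one of these statements holds:
\begin{itemize}
\item[(i)] $G\ge0$ on $[q-\eta,\infty)$;
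\item[(ii)] there is $z_0\in[q-D,q]$ with $(y-z_0)G(y)\ge0$ for all $y$.
\end{itemize}
If $f=0$ on $[0,\delta]$, then (i) holds with $\eta=\delta$. Otherwise let $\Lambda$ be the Lipschitz constant of $f$, and let $f_*>0$ be the minimum of $f$ on $[\delta/8,D]$. Choose $\theta\in(0,1)$ with $(1-\theta)\delta\ge\theta\Lambda$ and $(1-\theta)f_*\ge\theta\kappa$. Then choose $\eta\le\delta/8$ with $\Lambda\eta\le\theta f_*$. We may assume that $\nu$ has mass $1$. Note that $G\ge0$ to the right of $q$ and $G\le0$ to the left of $q-D$.

If $\nu([q-D,q-\delta/4])\ge\theta$, then $G\ge\theta f_*-\Lambda\eta\ge0$ on $[q-\eta,q]$, which gives (i). If not, $G$ is nondecreasing on $[q-\delta/2,q]$, and $G\le\theta\kappa-(1-\theta)f_*\le0$ on $[q-D,q-\delta/2]$. This gives (ii).

Now fix integers $t_0,D$ and a rational $q$. Let $s\ge t_0$ be a stopping time such that $X$ stays in $[q-D,q]$ during $[t_0,s]$ and $X_s\ge q-\eta/2$. Let $\nu$ be the occupation measure of $X$ during $[t_0,s]$. On $[s,s+1]$ the drift differs from $G(X)$ by at most $K=\kappa(t_0+1)$.

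In case (i), $X_{s+1}>q$ whenever $B_{s+v}-B_s-Kv$ stays above $-\eta/2$ for $v\le1$ and exceeds $\eta$ at $v=1$. In case (ii), Tanaka's formula gives $|X_{s+1}-z_0|\ge W_1-K$ for a Brownian motion $W$ independent of $\F_s$. In both cases $X$ leaves $[q-D,q]$ by time $s+1$ with a conditional probability that is bounded below in terms of $f,t_0,D$.

By the conditional Borel--Cantelli lemma, it has probability zero that $X$ stays in $[q-D,q]$ after $t_0$ and visits $[q-\eta/2,q]$ at arbitrarily large times. Every bounded path does this for some $t_0,D,q$, with $q$ chosen just above $\limsup X_t$. \qed

\subsection{Proof of Proposition \ref{rec}}

Condition on $\F_{T_n}$ and put $Y_t=X_{T_n+t}-n$. The past up to $T_n$ produces the drift $E(y)=\int f(y+z)\,m(dz)$, where $m$ is a finite measure on $\R_+$. The rest of the drift is at most $\kappa$ in absolute value for $t\le1$, and we remove it on this time interval by a Girsanov transform. Under the new measure $\Q$ we have $dY=dW+E(Y)\,dt$ on $[0,1]$, with $W$ a Brownian motion.

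The function
\[
\tilde E(y)=\sgn(y)\int f\big((|y|-z)^+\big)\,m(dz)
\]
is odd, Lipschitz and nonnegative on $\R_+$. By (A2), $f$ is nondecreasing on $[0,2r]$, and so $\tilde E\le E$ on $[-r,r]$. Let $d\tilde Y=dW+\tilde E(\tilde Y)\,dt$ with $\tilde Y_0=0$. By Gronwall's lemma, $Y\ge\tilde Y$ until $Y$ reaches $r$ or $\tilde Y$ leaves $(-r,r)$.

By Tanaka's formula $|\tilde Y|$ dominates a Brownian motion. Since $\tilde Y$ is symmetric, it leaves $(-r,r)$ at $r$ by time $1$ with probability at least $\frac12\P(B_1\ge r)$. On this event $Y$ reaches $r$ by time $1$. Lemma \ref{gir} with $H=\kappa^2$ completes the proof. \qed

\subsection{Proof of Proposition \ref{key}}

Write $\varphi=\varphi(x)$. Limits are taken along the sequence, and every $o(\cdot)$ is uniform in the times and distances involved. Since \eqref{a} is preserved when $\eps$ increases, we may assume $\eps\ge1/\varphi$. Put $K=\sqrt\eps\,\varphi^2$. Then $K\to\infty$, $K=o(\varphi^2)$ and $K=o(x)$.

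\medskip\noindent\emph{The recent past.}
By \eqref{a} and \eqref{b},
\begin{equation}\label{fwd}
Y_{s'}-Y_s\ge(\lambda-\eps)\varphi\,(s'-s)-\sqrt\eps K,\qquad t_1\le s\le s'\le t.
\end{equation}
In particular $Y_t\ge x-\sqrt\eps K$. If $v\ge K/\varphi$ and $t_1\le s-v\le s\le t$, then $Y_s-Y_{s-v}\ge(1-o(1))\lambda\varphi v$. By \eqref{RV},
\[
0\le f(Y_s-Y_{s-v})\le(1+o(1))f(\lambda\varphi v).
\]
The lags $v\le K/\varphi$ contribute at most $\kappa K/\varphi=o(\varphi)$ to the drift. Hence
\begin{equation}\label{near}
\int_0^V|f(Y_s-Y_{s-v})|\,dv\le(1+o(1))\frac{\Phi(\lambda\varphi V)}{\lambda\varphi}+o(\varphi),\qquad t_1\le s-V\le s\le t.
\end{equation}
The path before $t_1$ and the measure $\mu$ lie to the left of $Y_t$. So only lags below $K/\varphi$ can contribute negatively to $c_t$, and
\begin{equation}\label{pos}
w+\int f(Y_t-z)\,\mu(dz)+\int_0^tf(Y_t-Y_s)^+\,ds\le c_t+o(\varphi).
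\end{equation}
The estimates \eqref{fwd}--\eqref{pos} do not use the convergence of $c_t/\varphi$.

\medskip\noindent\emph{An upper bound for earlier drifts.}
Fix $\eta\in(0,1/4)$. For $K\le u\le\eta x/8$ put
\[
\sigma(u)=\frac{\Phi(u)}{\Phi(x)},\qquad C(u)=\min\Big\{M,\ (1+2\eta)\psi+\frac{\sigma(u)}{\lambda}\Big\}.
\]
The function $C$ is at least $\lambda$ and is uniformly bounded. Let $s_u>t_1$ be the last time before $t$ at which $Y=Y_t-u$. We claim that
\begin{equation}\label{up}
c_s\le(C(u)+o(1))\varphi,\qquad s_u\le s\le t.
\end{equation}
For such $s$ we have $Y_t-u\le Y_s\le Y_t+\sqrt\eps K$. Split the mass that acts at time $s$, including $\mu$, according to its position $z$.

If $z\le Y_s-u/\eta$, then $Y_t-z$ is large and at most $(1+\eta)(Y_s-z)$. By \eqref{RV}, $f(Y_s-z)\le(1+2\eta)f(Y_t-z)$. By \eqref{pos}, these positions and $w$ together contribute at most $(1+2\eta)c_t+o(\varphi)$ to $c_s$.

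The positions $z>Y_s-u/\eta$ exceed $x/2$, so they were visited after $t_1$. By \eqref{fwd} they were visited at lags of at most $2u/(\eta\lambda\varphi)$. By \eqref{near} and the slow variation of $\Phi$, they contribute at most
\[
(1+o(1))\frac{\Phi(2u/\eta)}{\lambda\varphi}+o(\varphi)=\Big(\frac{\sigma(u)}\lambda+o(1)\Big)\varphi.
\]
Together with \eqref{b}, this proves \eqref{up}.

\medskip\noindent\emph{A lower bound for the present drift.}
By \eqref{a} and \eqref{up}, $u\le(C(u)+o(1))\varphi\,(t-s_u)+\sqrt\eps K$. Therefore, eventually,
\[
t-s_u\ \ge\ v(u):=\frac{(1-\eta)u}{C(u)\varphi}.
\]
It follows that $Y_t-Y_{t-v(u)}\le u$. By \eqref{fwd} this distance is at least a constant times $K$, so \eqref{RV} gives $f(Y_t-Y_{t-v(u)})\ge f(u)/(1+\eta)$. Moreover $0\le uC'(u)\le uf(u)/(\lambda\Phi(u))=o(1)$. Thus $v$ is increasing, with $v'(u)\ge(1-2\eta)/(C(u)\varphi)$ a.e. We substitute $s=t-v(u)$ in \eqref{pos} and use $f(u)\,du=\varphi^2\,d\sigma$:
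\[
c_t+o(\varphi)\ \ge\ \frac{1-2\eta}{1+\eta}\int_K^{\eta x/8}\frac{f(u)\,du}{C(u)\varphi}
=\frac{1-2\eta}{1+\eta}\,\varphi\int_{\sigma(K)}^{\sigma(\eta x/8)}\frac{d\sigma}{\min\{M,(1+2\eta)\psi+\sigma/\lambda\}}.
\]
Here $\sigma(K)\le\kappa\sqrt\eps\to0$ and $\sigma(\eta x/8)\to1$. Divide by $\varphi$, pass to the limit, and let $\eta\to0$. \qed

\subsection{Completion of the proof of Theorem \ref{thm1}}

Let $W$ be a Brownian motion. Apply Lemma \ref{mod} with $\theta=\eps\varphi(n)$, $D=\eps\varphi(n)^2$ and $T=2n+2$. The resulting bound is $O(n\exp(-\eps^2\varphi(n)^3/2))$, which is summable by \eqref{super}. Hence
\begin{equation}\label{noise}
\lim_{x\to\infty}\ \sup_{0\le s\le s'\le2x}\frac{|W_{s'}-W_s|}{\varphi(x)(s'-s)+\varphi(x)^2}=0\qquad\text{a.s.}
\end{equation}
This is the only place where the rate in \eqref{super} is used.

\medskip\noindent\emph{Step 1: the constants.}
For $\lambda=2/5$, $M=\infty$ and $\psi\le1/2$, the right side of \eqref{ineq} equals $\lambda\log(1+1/(\lambda\psi))\ge\frac25\log6>\frac12$. By Proposition \ref{key} there are therefore $\eps\in(0,1/10)$ and $x_1\ge1$ such that
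\begin{equation}\label{half}
c_t>\tfrac12\varphi(x)\quad\text{for every $(\tfrac25,\infty,\eps)$-regular system with }x\ge x_1.
\end{equation}
Enlarge $x_1$ so that $\varphi(x_1)>10+8\kappa$, $\eps\varphi(x_1)^2\ge1$, and $\frac45\varphi(x)\le\varphi(x/2)\le\varphi(x)\le x$ for $x\ge x_1$. Put $w=\varphi(x_1)$ and $Z_s=W_s-ws$. For $t_0\ge2x_1$ let $\mathcal G$ be the event that
\begin{itemize}
\item[(G1)] $|Z_s|\le r/4$ for $s\le t_0$;
\item[(G2)] \eqref{a} holds on $[0,2x]$ for every $x\ge x_1$.
\end{itemize}
Choose $t_0$ so large that $w\le\frac\eps2\varphi(t_0/2)$, and that with probability at least $1/2$ the supremum in \eqref{noise} is at most $\eps/2$ for all $x\ge t_0/2$. If the latter holds for $W_{t_0+\cdot}-W_{t_0}$, and (G1) holds, then so does (G2). These two events are independent, so $p_2:=\P(\mathcal G)>0$.

Let $\mu$ be any finite measure on $(-\infty,0]$ with $\mu((-r,0])\le1$. Let $Y$ solve \eqref{sys} on $\R_+$, and put $S_t=\max_{[0,t]}Y$. In Steps 2 and 3 we work on $\mathcal G$ and assume \eqref{noise}. We show that
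\begin{equation}\label{goal}
Y_t\to\infty\quad\text{and}\quad Y_t\sim t\,\varphi(Y_t).
\end{equation}

\medskip\noindent\emph{Step 2: the drift stays large.}
We have $c_0\ge w$. As long as $c\ge w/2$ and the time is at most $t_0$, (G1) gives
\[
Y_{s'}-Y_s\ge\tfrac w2(s'-s)-\tfrac r2.
\]
Then $Y_s>-r$, and $Y_u>Y_s$ with $u<s$ forces $s-u<1$. The negative contributions to $c_s$ thus total at most $2\kappa$, and $c_s\ge w-2\kappa\ge3w/4$. By continuity these bounds hold on all of $[0,t_0]$.

Let $t^*$ be the first time at which
\[
c_t\le\tfrac12\varphi(S_t\vee x_1)\qquad\text{or}\qquad t\ge2(S_t\vee x_1).
\]
Suppose that $t^*<\infty$, and put $x=S_{t^*}$. If $x\le x_1$, then $t^*\le2x_1\le t_0$. The bounds just proved give $c_{t^*}>w/2$ and $5t^*-\frac12\le x_1$, so neither alternative holds at $t^*$. Hence $x>x_1$ and $t^*\le2x$.

Suppose $t^*=2x$. Then $S_s\vee x_1\ge x/2$, and hence $c_s\ge\frac25\varphi(x)$, for $s\in[x,2x]$. Since $c\ge0$ on $[0,x]$, (G2) gives $x\ge Y_{t^*}\ge(\frac25-3\eps)x\varphi(x)>x$, which is absurd. So $c_{t^*}\le\frac12\varphi(x)$. But the system on $[0,t^*]$ is $(\frac25,\infty,\eps)$-regular, and this contradicts \eqref{half}.

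Therefore $t^*=\infty$. In particular $S_t\to\infty$, $t<2S_t$ for large $t$, and
\[
\lambda_*:=\liminf_{t\to\infty}\frac{c_t}{\varphi(S_t)}\ge\frac12.
\]

\medskip\noindent\emph{Step 3: the constant equals one.}
Let $0<\lambda<\lambda_*$. Since $w$ is fixed, \eqref{noise} shows that for large $t$ the system on $[0,t]$ is $(\lambda,\infty,\eps_t)$-regular, with $\eps_t\to0$. Write $x=S_t$, and let $\tau_y$ be the first time at which $Y=y$. By \eqref{fwd},
\[
t-\tau_{x/2}\le(1+o(1))\frac{x}{2\lambda\varphi(x)}.
\]
The function $x/\varphi(x)$ is regularly varying with index $1$, so summation over dyadic scales gives $\tau_x=O(x/\varphi(x))$. By \eqref{RV}, the contribution to $c_t$ of $w$, of $\mu$ and of the path before $\tau_{x/2}$ is
\[
w+O\big(xf(x)/\varphi(x)\big)=o(\varphi(x)).
\]
By \eqref{near}, the rest is at most $(1/\lambda+o(1))\varphi(x)$. Consequently
\[
\lambda_*\le1,\qquad \limsup_{t\to\infty}\frac{c_t}{\varphi(S_t)}\le\frac1{\lambda_*}.
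\]
Apply Proposition \ref{key} along a sequence of times that realizes $\lambda_*$, with $\lambda<\lambda_*$ and $M>1/\lambda_*$. Letting $\lambda\uparrow\lambda_*$ and $M\downarrow1/\lambda_*$, we get
\[
\lambda_*\ge\int_0^1\frac{d\sigma}{\min\{1/\lambda_*,\ \lambda_*+\sigma/\lambda_*\}}.
\]
The integrand is at least $\lambda_*$. If $\lambda_*<1$, it is strictly larger near $\sigma=0$, a contradiction. So $\lambda_*=1$ and $c_t\sim\varphi(S_t)$.

By \eqref{a}, $\tau_x-\tau_{x/2}\sim x/(2\varphi(x))$, and hence $\tau_x\sim x/\varphi(x)$. Finally, $\tau_{S_t}\le t\le\tau_{S_t+1}$, and $Y_t\sim S_t$ by \eqref{fwd}. This proves \eqref{goal}.

\medskip\noindent\emph{Step 4: a zero--one argument.}
Let $A_+$ be the event that $X_t\to+\infty$ and \eqref{law} holds. Suppose $T_{n+r}\le T_n+1<\infty$. Let $\mu$ be the occupation measure of $X-n-r$ up to time $T_{n+r}$. It is carried by $(-\infty,0]$, and $\mu((-r,0])\le1$. The process $Y=X_{T_{n+r}+\cdot}-n-r$ solves \eqref{sys} with $W=B_{T_{n+r}+\cdot}-B_{T_{n+r}}$, because the terms involving $w$ cancel.

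Proposition \ref{rec} and Steps 1--3 now give $\P(A_+\mid\F_{T_n})\ge p_1p_2$ on $\{T_n<\infty\}$. By L\'evy's zero--one law, $A_+$ holds a.s.\ on $\{\sup X=\infty\}$. The mirror statement holds on $\{\inf X=-\infty\}$. Proposition \ref{unb} and symmetry complete the proof. \qed

\section{Proof of Theorem \ref{thm2}}\label{proof2}

We now assume only (A1) and (A3). For integers $n\ge1$ with $T_n<\infty$ put
\[
a_n=\int_0^{T_n}g\big((n-1-X_u)^+\big)\,du.
\]
At every point $y\ge n-1$, the path up to $T_n$ produces a drift of absolute value at most $a_n$. The main step is to show that, if $a_n$ is small, the path has a good chance of trapping itself just beyond $n$.

\begin{proposition}\label{trap}
There is $\eps>0$ such that, for all large $N$ and all $n\ge1$,
\[
\P(T_{n+7}-T_n\ge N^2\mid\F_{T_n})\ge N^{-1/2}\qquad\text{on }\{T_n<\infty,\ a_n\le\eps(\log N)^{1/3}\}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{trap}}

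Condition on $\F_{T_n}$, and measure time from $T_n$ and space from $n$. Put
\[
\xi=\frac\delta{10},\qquad \rho=\min_{[1-8\xi,\,1-\xi]}f>0,\qquad F=\eps(\log N)^{1/3},
\]
\[
h_1=\frac{3F}\rho,\qquad h_2=(\log N)^2,\qquad A=F+\kappa(3h_1+6).
\]
Consider the following programme, in which each of the six journeys is to take at most one unit of time.
\begin{enumerate}
\item For $z=1,3,5$ in turn, travel to $z$ and stay in $[z-\xi,z+\xi]$ for a time $h_1$.
\item For $z=2,4$ in turn, travel to $z$ and stay in $[z-3\xi,z+3\xi]$ for a time $h_2$.
\item Travel to $3+4\xi$ and stay in $[3-5\xi,3+5\xi]$ for a time $N^2$.
\end{enumerate}
The stays of stage 1 build the walls for those of stage 2, which in turn build the walls for stage 3.

We steer the path by an additional drift $u$. During a journey, $u$ has size $A+F+8$ and points towards the target. During a stay of stage 1, $u$ has size $A+F$ and points towards $z$. During the stays of stages 2 and 3, and after any departure from the programme, $u=0$. Then, for large $N$,
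\[
\int u_t^2\,dt\le(3h_1+6)(A+F+8)^2\le C_1F^3,
\]
where $C_1$ depends only on $f$.

Let $\Q$ be the corresponding Girsanov transform and $\tilde B=B-\int u$. By Lemma \ref{mod}, for large $N$ the following bounds hold together with $\Q$-probability at least $1/2$:
\begin{align}
|\tilde B_t-\tilde B_s|&<\xi/2+F(t-s),&&0\le s\le t\le3h_2,\label{n1}\\
|\tilde B_t-\tilde B_s|&<\xi+\tfrac12\rho h_2(t-s),&&0\le s\le t\le2N^2.\label{n2}
\end{align}
We check that they force the path to complete the programme. Everything before the last stay then takes at most $3h_1+2h_2+6\le3h_2$ units of time. The past before $T_n$, the journeys and the stays of stage 1 together produce a drift of absolute value at most $A$ on $[-1,\infty)$.

\emph{Journeys.} As long as the path has not retreated by $\xi$ from the start of a journey, the mass left by the stays of stage 2 does not oppose the motion. On the way from $2$ to $4$, that mass lies behind the path or within distance $\delta$ of it. The same is true of the mass near $4$ on the way from $4$ to $3+4\xi$, and the mass near $2$ is then at a distance in $[1,4]$. So the drift towards the target is at least $F+8$. By \eqref{n1}, the path retreats by less than $\xi/2$ and arrives within one unit of time.

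\emph{Stays of stage 1.} The drift towards $z$ is at least $F$. To leave, the path would have to cross an interval of length $\xi/2$ against this drift, which \eqref{n1} excludes.

\emph{Stays of stage 2.} Suppose $2\xi\le|X_t-z|\le3\xi$. The stage 1 mass near the neighbouring integer on the same side of $z$ is at a distance in $[1-4\xi,1-\xi]$. It pushes towards $z$ with strength at least $\rho h_1=3F$. The masses of all other stays, including the current one, are at distances in $[0,\delta]\cup[1,4]$ and have no effect. The journeys and the past before $T_n$ contribute at most $F+6\kappa\le2F$. So the drift towards $z$ is at least $F$, and \eqref{n1} again prevents an exit.

\emph{The last stay.} Suppose $4\xi\le|X_t-3|\le5\xi$. The stage 2 mass on the same side of $3$ is at a distance in $[1-8\xi,1-\xi]$. The other stage 2 mass and the mass of the current stay are at distances in $[0,\delta]\cup[1,4]$. The drift towards $3$ is therefore at least $\rho h_2-A\ge\rho h_2/2$, and \eqref{n2} prevents an exit.

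A path that completes the programme in this way stays below $7$ for a time $N^2$. By Lemma \ref{gir}, the probability in the proposition is at least $\frac14\exp(-C_1\eps^3\log N)$. It remains to choose $\eps$ with $C_1\eps^3\le1/4$. \qed

\subsection{Completion of the proof of Theorem \ref{thm2}}

Keep $F=\eps(\log N)^{1/3}$. A time $u$ contributes to $a_n$ only if $n\ge X_u$, and $g$ is nonincreasing. Hence, on $\{T_N<\infty\}$,
\[
\sum_{n=1}^Na_n\le T_N\,(2\kappa+\Gamma(N))\le C_2T_N\Gamma(N),
\]
where $C_2$ depends only on $f$. Put $t_N=NF/(16C_2\Gamma(N))$, which is less than $N^2$ for large $N$. Call $n$ \emph{eligible} if it is a positive multiple of $7$, $n\le N-7$, $T_n<\infty$ and $a_n\le F$.

On $\{T_N\le t_N\}$, at most $N/16$ indices $n\le N$ have $a_n>F$. So for large $N$ at least $N/16$ indices are eligible, and none of them satisfies $T_{n+7}-T_n\ge N^2$. Eligibility of $n$ is $\F_{T_n}$-measurable, and the latter event is $\F_{T_{n+7}}$-measurable. Applying Proposition \ref{trap} at the successive eligible indices, we obtain
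\[
\P(T_N\le t_N)\le(1-N^{-1/2})^{\lfloor N/16\rfloor}.
\]
This is summable in $N$. The Borel--Cantelli lemma gives the bound for $T_N$, and monotonicity extends it to real $x$. The bound for $T_{-x}$ follows by symmetry. \qed

\section{Concluding remarks}\label{remarks}

\subsection{How fast is sufficiently fast decay?}

Corollary \ref{cor2} restricts the meaning of the decay hypothesis in the zero speed conjecture, as stated in \cite{TTV}. The condition $xf(x)\to0$ is not enough. For $f(x)\sim x^{-1}(\log x)^{\gamma-1}$ with $2/3<\gamma<1$, the polymer is superballistic under (A1) and (A2). On the other hand, integrability is not necessary for zero speed, as the case $\gamma<1/3$ shows. Under (A3) we do not know whether the speed is zero for $1/3\le\gamma<2/3$, and we have not treated $\gamma=2/3$.

\subsection{The role of the origin}

Theorem \ref{thm1} allows both alternatives in (A2), and Theorem \ref{thm2} shows that \eqref{super} is sharp for this class. The trap, however, uses that the path does not repel itself at short distances. If $f'(0)>0$, the path fills up any well in which it sits, and \eqref{law} may persist for some such $f$ below the threshold. Deciding this requires control of the polymer inside a large accumulation of local time. The same difficulty arises in the conjecture of Durrett and Rogers for compactly supported $f$, which remains open in general.

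\begin{thebibliography}{9}
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{CM} M. Cranston and T.~S. Mountford, The strong law of large numbers for a Brownian polymer, \emph{Ann. Probab.} 24 (1996), 1300--1323.
\bibitem{DR} R.~T. Durrett and L.~C.~G. Rogers, Asymptotic behavior of Brownian polymers, \emph{Probab. Theory Related Fields} 92 (1992), 337--349.
\bibitem{ETW} A. Erschler, B. T\'oth and W. Werner, Some locally self-interacting walks on the integers, in \emph{Probability in Complex Physical Systems}, Springer, 2012; arXiv:1011.1102.
\bibitem{MT} T. Mountford and P. Tarr\`es, An asymptotic result for Brownian polymers, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008), 29--46.
\bibitem{NRW} J.~R. Norris, L.~C.~G. Rogers and D. Williams, Self-avoiding random walk: a Brownian motion model with local time drift, \emph{Probab. Theory Related Fields} 74 (1987), 271--287.
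\bibitem{TTV} P. Tarr\`es, B. T\'oth and B. Valk\'o, Diffusivity bounds for 1D Brownian polymers, \emph{Ann. Probab.} 40 (2012), 695--713.
\end{thebibliography}

\end{document}
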